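\documentclass[10pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\HH}{\operatorname{H}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Gt}{\widetilde{\mathrm{G}}}
\newcommand{\m}{\mathfrak{m}}

\title{A cohomological invariant of degree six\\ for the adjoint group of type $E_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an indecomposable cohomological invariant of degree $6$, with coefficients in $\Z/3\Z$, for the adjoint group of type $E_6$. It vanishes on every finite abelian subgroup, so these subgroups do not detect the mod $3$ invariants of the exceptional groups.
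\end{abstract}

\noindent Mathematics Subject Classification: 20G41, 11E72 (primary), 12G05, 19D45 (secondary).

\noindent Keywords and Phrases: Cohomological invariants, exceptional groups, Tits algebra, Galois cohomology.

\section*{Introduction}

\emph{Notation}: the base field $k$ is algebraically closed of characteristic zero, and the letters $E,F,K$ stand for extensions of $k$. A compatible choice of roots of unity identifies $\mu_n^{\otimes i}$ with $\Z/n\Z$, and $\HH^i(K,n)$ is Galois cohomology with these coefficients. The Kummer class of $a\in K^*$ is $(a)_n$, or $(a)$ when $n$ is clear. Products are cup products, and a \emph{symbol} is a product of Kummer classes.

\vspace{0.5cm}

A \emph{cohomological invariant} of degree $d$ of a linear algebraic group $\mathrm{M}$, with coefficients in $\Z/n\Z$, is a natural transformation
$$\HH^1(-,\mathrm{M})\longrightarrow \HH^d(-,n)$$
of functors on the extensions of $k$. We write $\Inv^{\bullet}(\mathrm{M})$ for the graded ring of invariants with coefficients in $\Z/3\Z$. The standard reference is \cite{GMS}.

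Finding the invariants of the exceptional groups is one of the basic problems of the theory. At odd primes, Garibaldi \cite{Gar} solved it for $F_4$ and simply connected $E_6$ modulo $3$, and for $E_8$ modulo $5$, among other cases. In each of these three cases an invariant is determined by its restriction to a finite abelian subgroup. For the adjoint group of type $E_6$ the answer is known up to degree three by work of Merkurjev \cite{Mer}: modulo $3$ there are only the constants and the multiples of the Tits class, which has degree two. Two questions remain. Does this group have further invariants modulo $3$? If so, can they all be seen on finite abelian subgroups? Our main result answers both.

\begin{theorem}\label{main}
Let $\G$ be the adjoint group of type $E_6$ and let $t\in\Inv^2(\G)$ be the Tits class. There is a nonzero invariant $f_6\in\Inv^6(\G)$ with the following properties.
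\begin{enumerate}
\item Let $\xi$ be a $\G$-torsor over $K$ and let $\tilde t\in\HH^2(K,27)$ be any lift of $t(\xi)$. Then $\tilde t^{\,3}$ is the image of $f_6(\xi)$ under the injection $\HH^6(K,3)\rightarrow\HH^6(K,27)$.
\item The restriction of $f_6$ to any finite abelian subgroup of $\G$ is zero.
\item $f_6$ is not in the subring generated by the invariants of degree less than $6$.
\end{enumerate}
\end{theorem}

The construction also applies to a family of finite simple groups.

\begin{theorem}\label{finite}
Let $q\equiv 1 \pmod 3$ be a prime power. The finite simple group $E_6(q)$, seen as a constant group over $k$, has a nonzero invariant of degree $6$ with coefficients in $\Z/3\Z$ whose restriction to every abelian subgroup is zero.
\end{theorem}

For finite $p$-groups, invariants that vanish on all abelian subgroups go back to the unramified classes of Saltman \cite{Sal}, Bogomolov \cite{Bog} and Peyre \cite{Pey08}. In the opposite direction, Bogomolov and B\"ohning \cite{BB} showed that abelian subgroups detect the stable cohomology of the alternating groups.

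We do not compute the whole ring $\Inv^{\bullet}(\G)$. Moreover our invariants are ramified. They therefore decide neither the stable rationality of $\mathrm{BG}$, for which see \cite{Baek}, nor the conjecture of \cite{BPT} on the unramified cohomology of finite simple groups.

The invariant depends only on the Tits class. We show that $t^2=0$, and that a class with square zero has a well defined cube modulo $27$. This operation refines the third divided power, which is defined on all classes and is studied in \cite{Kahn,Via}. To see that the cube is not zero we restrict to the centralizer of Alekseevskii's Jordan subgroup of $E_6$ \cite{Ale} and take three residues. We are then left with finding three elements of a field whose pairwise symbols vanish modulo $3$ while their triple symbol does not vanish modulo $9$. Kernels of this kind in degree three were studied by Peyre \cite{Pey95}. Our example uses a valuation of residue characteristic $3$, and its computation with one-units is of the kind found in Bloch and Kato \cite{BK}.

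\section{Some computations in Galois cohomology}

This section defines the cube of a class with square zero and builds the field over which we will evaluate it.

Let $m\mid n$ be powers of $3$. We denote by $r:\HH^i(K,n)\rightarrow\HH^i(K,m)$ the reduction, and by $\iota:\HH^i(K,m)\rightarrow\HH^i(K,n)$ the map induced by $1\mapsto n/m$. Then $r$ is a ring homomorphism sending $(a)_n$ to $(a)_m$, and $\iota(r(y)y')=y\,\iota(y')$. In particular $\iota r$ is multiplication by $n/m$.

\begin{lemma}\label{exact}
The maps $r$ are surjective and the maps $\iota$ are injective. The kernel of $\HH^i(K,27)\rightarrow\HH^i(K,3)$ is $3\HH^i(K,27)$, and the $3$-torsion of $\HH^i(K,27)$ is $\iota\HH^i(K,3)$.
\end{lemma}
\begin{proof}
By the norm residue theorem \cite{MS,Voe} all these groups are generated by symbols, so $r$ is surjective. Hence the long exact coefficient sequences break into short exact sequences
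$$0\rightarrow\HH^i(K,m)\xrightarrow{\iota}\HH^i(K,n)\xrightarrow{r}\HH^i(K,n/m)\rightarrow0 .$$
Multiplication by $3$ on $\HH^i(K,27)$ is the surjection onto $\HH^i(K,9)$ followed by the injection of that group. The sequences for $(m,n)=(9,27)$ and $(3,27)$ give its image and its kernel.
\end{proof}

\begin{definition}
Let $x\in\HH^2(K,3)$ satisfy $x^2=0$. The \emph{cube} of $x$ is
$$c(x)=\tilde x^3\in\HH^6(K,27),$$
where $\tilde x\in\HH^2(K,27)$ is any lift of $x$.
\end{definition}

\begin{lemma}\label{cube}
The class $c(x)$ does not depend on the lift, and it commutes with field extensions. It is zero if $x$ is a sum of at most two symbols.
\end{lemma}
\begin{proof}
By lemma \ref{exact}, any other lift has the form $\tilde x+3y$, and $\tilde x^2$ is divisible by $3$. Classes of even degree commute, so
$$(\tilde x+3y)^3=\tilde x^3+9\tilde x^2y=\tilde x^3 .$$
Compatibility with extensions follows. If $x$ is a sum of two symbols, we can take $\tilde x=b_1+b_2$ with $b_1,b_2$ symbols. Then $b_1^2=b_2^2=0$, so $\tilde x^3=0$.
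\end{proof}

We will use the cohomology of a Laurent series field, see \cite[Part I, \S7]{GMS}. Put $F_3=F((s_1))((s_2))((s_3))$. For $I\subseteq\{1,2,3\}$ let $(s_I)$ be the product of the $(s_i)$ with $i\in I$, in increasing order. Every $y\in\HH^d(F_3,n)$ can be written uniquely as
\begin{equation}\label{laurent}
y=\sum_I (s_I)\,y_I,\qquad y_I\in\HH^{d-|I|}(F,n).
\end{equation}
This decomposition is functorial in $F$ and commutes with $\iota$. We call $y_{\{1,2,3\}}$ the \emph{top coefficient} of $y$.

\begin{proposition}\label{field}
There are an extension $E$ of $k$ and elements $a_1,a_2,a_3\in E^*$ such that
$$(a_i)(a_j)=0\ \text{ in }\HH^2(E,3)\text{ for all }i,j,\qquad (a_1)(a_2)(a_3)\neq0\ \text{ in }\HH^3(E,9).$$
\end{proposition}
\begin{proof}
Extend the $3$-adic valuation of $\Q$ to $k$, and let $\kappa$ be the residue field. Give $k(u_1,u_2,u_3)$ the Gauss valuation, whose residue field is the rational function field $\kappa(\bar u_1,\bar u_2,\bar u_3)$. Let $E$ be the henselization, $\mathcal{O}$ its valuation ring and $\m$ the maximal ideal. Choose $\lambda,\varepsilon\in k$ with
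$$\lambda^2=-3,\qquad \varepsilon^3=\lambda^5,$$
and put
$$y_1=\varepsilon u_1,\qquad y_2=\varepsilon u_2/u_1,\qquad y_3=\varepsilon u_3/u_2,\qquad a_i=1-y_i .$$

We need two identities. The first is
\begin{equation}\label{hensel}
(1+\lambda T)^3=1+\lambda^3(T^3-\lambda T^2-T).
\end{equation}
For $b\in\m$, Hensel's lemma gives $T\in\m$ with $-T(1+\lambda T-T^2)=b$. So $1+\lambda^3b$ has a cube root $1+\lambda T$ with $T\in-b(1+\m)$.

The second identity holds in $\HH^2(E,n)$ for every $n$, whenever its terms are defined:
\begin{equation}\label{steinberg}
(1-x)\cdot(1-y)=(1-xy)\cdot\left(\frac{x(1-y)}{1-x}\right).
\end{equation}
To prove it, expand the Steinberg relation for $\frac{1-x}{1-xy}$ and $\frac{x(1-y)}{1-xy}$, whose sum is $1$. Then use $(1-x)\cdot(x)=0$ and $(b)\cdot(b)=(b)\cdot(-1)=0$.

The cube of $\varepsilon^2/\lambda^3$ is $\lambda$, so $y_iy_j\in\lambda^3\m$ and $1-y_iy_j$ is a cube in $E$. By (\ref{steinberg}) we get $(a_i)(a_j)=0$ in $\HH^2(E,3)$.

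Next apply (\ref{steinberg}) to the pair $y_1,y_2$ and then to the pair $y_1y_2,y_3$. Elements of $k^*$ have trivial Kummer class, so we find
$$(a_1)(a_2)(a_3)=(1-y_1y_2y_3)\cdot(f)\cdot(g),\qquad f=\frac{u_1a_2}{a_1},\quad g=\frac{u_2a_3}{1-y_1y_2}.$$
Here $f$ and $g$ are units with residues $\bar u_1$ and $\bar u_2$. We have $1-y_1y_2y_3=1+\lambda^3(-\lambda^2u_3)$, so this element equals $w^3$ with
$$w=1+\lambda^3e,\qquad e\in u_3(1+\m).$$
Thus $(a_1)_9(a_2)_9(a_3)_9=\iota\big((w)_3(f)_3(g)_3\big)$. By lemma \ref{exact} it is enough to show that $(w)(f)(g)\neq0$ in $\HH^3(E,3)$.

Let $D$ be the cyclic algebra of degree $3$ with class $(w)(f)$. By a theorem of Merkurjev and Suslin \cite[12.2]{MS}, the class $(w)(f)(g)$ is zero if and only if $g$ is a reduced norm from $D$. We show that it is not.

Suppose $\Lambda$ is an Azumaya algebra of degree $3$ over a valuation ring, and that its residue algebra is a division algebra. Then every nonzero element of its generic fibre is a scalar multiple of a unit of $\Lambda$. This has two consequences:
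\begin{itemize}
\item[(a)] the valuation of a nonzero reduced norm is divisible by $3$;
\item[(b)] a reduced norm which is a unit reduces to a reduced norm of the residue algebra.
\end{itemize}

By (\ref{hensel}), the extension $E(\sqrt[3]{w})$ is the generic fibre of the finite \'etale algebra $\mathcal{O}[T]/(T^3-\lambda T^2-T-e)$. Its reduction is the Artin--Schreier field extension $T^3-T=\bar u_3$. As $f$ is a unit, $D$ extends to a cyclic Azumaya algebra over $\mathcal{O}$. Its residue algebra $\bar D$ is the cyclic algebra given by this Artin--Schreier extension and by $\bar u_1$.

The same data define an algebra $D_0$ over $\kappa(\bar u_1,\bar u_3)$. The $\bar u_1$-adic valuation is inert in the Artin--Schreier extension, so $\bar u_1$ is not a norm and $D_0$ is a division algebra. Hence so is $\bar D=D_0\otimes\kappa(\bar u_1,\bar u_2,\bar u_3)$. By (a), applied to the $\bar u_2$-adic valuation, $\bar u_2$ is not a reduced norm from $\bar D$. By (b), $g$ is not a reduced norm from $D$.
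\end{proof}

\section{Preliminaries}

Here we fix a model for the group $E_6$, prove two facts about its Tits class, and describe the finite subgroup used in the last section.

\begin{theorem}\label{model}
Consider the cubic form
$$N(M_1,M_2,M_3)=\det M_1+\det M_2+\det M_3-\operatorname{tr}(M_1M_2M_3)$$
on triples of $3\times3$ matrices. Its isometry group scheme $\mathcal{G}$ over $\Z$ is the split simply connected semisimple group scheme of type $E_6$. Its center is the group $\mu_3$ of scalars.
\end{theorem}
\begin{proof}
The form $N$ is the norm of the split Albert algebra. See \cite[\S7.3]{SV} over a field and \cite[Appendix C]{Con} over $\Z$.
\end{proof}

Put $\Gt=\mathcal{G}_k$ and $\G=\Gt/\mu_3$. The \emph{Tits class} is the boundary map
$$t:\HH^1(K,\G)\rightarrow\HH^2(K,3).$$
It depends, up to sign, on a choice of generator for the center. We use the generator $z$ defined below.

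For $A_1,A_2,A_3\in\mathrm{SL}_3$ let $[A_1,A_2,A_3]\in\Gt$ be the map
$$(M_1,M_2,M_3)\mapsto(A_1M_1A_2^{-1},\,A_2M_2A_3^{-1},\,A_3M_3A_1^{-1}).$$
These maps form a subgroup of rank $6$, isomorphic to the quotient of $\mathrm{SL}_3^3$ by the diagonal $\mu_3$. Let $\mathrm{L}$ be its image in $\G$. If $\omega$ is a primitive cube root of unity, then $z=[1,\omega,\omega^2]$ is the scalar $\omega^{-1}$, so it generates the center. The shift $\sigma(M_1,M_2,M_3)=(M_3,M_1,M_2)$ also lies in $\Gt$, and
$$\sigma[A_1,A_2,A_3]\sigma^{-1}=[A_3,A_1,A_2].$$

\begin{proposition}\label{square}
For every $\G$-torsor $\xi$ over $K$ we have $t(\xi)^2=0$.
\end{proposition}
\begin{proof}
We first work with the complex groups and singular cohomology. In the fibration $B\Gt\rightarrow B\G\rightarrow K(\Z/3\Z,2)$ the fibre is $3$-connected, so the sequence
$$\HH^4(K(\Z/3\Z,2);\F_3)\rightarrow\HH^4(B\G;\F_3)\rightarrow\HH^4(B\Gt;\F_3)$$
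is exact. The group on the left is spanned by the square of the fundamental class. Let $x\in\HH^2(B\G;\F_3)$ be the pullback of the fundamental class. It is the universal obstruction to lifting a $\G$-bundle to $\Gt$.

Let $c_2$ be the second Chern class of the adjoint representation $\mathfrak{g}$. On a maximal torus it is the quadratic form
$$y\mapsto-\sum_{\alpha>0}\alpha(y)^2=-12\langle y,y\rangle ,$$
where coroots have $\langle y,y\rangle=2$. Since $\Gt$ is simply connected, $\HH^4(B\Gt;\Z)$ is the group of Weyl invariant integral quadratic forms on the coroot lattice \cite{Del}. It is generated by $\langle y,y\rangle/2$. So $c_2$ is divisible by $24$ on $B\Gt$, and by exactness it is a multiple of $x^2$ in $\HH^4(B\G;\F_3)$.

A minuscule coweight is a cocharacter of $\G$ on which $16$ positive roots take the value $1$ and the others vanish. As $16$ is prime to $3$, the class $c_2$ is not zero modulo $3$. Therefore
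$$x^2=\pm c_2\in\HH^4(B\G;\F_3).$$

Now let $Y=\mathrm{GL}(\mathfrak{g})/\G$, a smooth variety defined over $\overline{\Q}$. Let $\eta\in\HH^2_{\text{\'et}}(Y,\Z/3\Z)$ be the boundary class of the torsor $\mathrm{GL}(\mathfrak{g})\rightarrow Y$. The adjoint bundle of this torsor is trivial, so $x^2$ pulls back to zero on $Y(\C)$. The comparison of \'etale and singular cohomology gives $\eta^2=0$. By Hilbert's theorem 90, every $\G$-torsor $\xi$ over $K$ is the fibre over a $K$-point of $Y$, and $t(\xi)$ is the pullback of $\eta$ along that point.
\end{proof}

\begin{proposition}\label{two}
Let $\xi$ be a $\G$-torsor over $K$. There is a finite extension of $K$, of degree not divisible by $9$, over which $t(\xi)$ is a sum of two symbols. Consequently $3\,c(t(\xi))=0$.
\end{proposition}
\begin{proof}
Let $\mathrm{T}$ be a maximal torus of $\mathrm{L}$, hence of $\G$. The twist of $\G$ by $\xi$ has a maximal torus over $K$, so $\xi$ is induced from a torsor $\xi'$ under $N_{\G}(\mathrm{T})$. The index of $N_{\mathrm{L}}(\mathrm{T})$ in $N_{\G}(\mathrm{T})$ is $51840/216=240$. Thus $\xi'/N_{\mathrm{L}}(\mathrm{T})$ is finite \'etale of degree $240$, and one of its residue fields $K'$ has degree not divisible by $9$. Over $K'$ the torsor $\xi$ comes from $\mathrm{L}$.

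Through the three projections $\mathrm{L}\rightarrow\mathrm{PGL}_3$, an $\mathrm{L}$-torsor gives three algebras $B_1,B_2,B_3$ of degree $3$. The element $[A_1,A_2,A_3]$ acts on the first matrix by $M_1\mapsto A_1M_1A_2^{-1}$, and $z$ acts there as a primitive scalar. So the Tits class is $\pm([B_1]-[B_2])$. Algebras of degree $3$ are cyclic by Wedderburn's theorem, so this is a sum of two symbols.

By lemma \ref{cube} the class $c(t(\xi))$ vanishes over $K'$. Taking the corestriction, we see that it is killed by $[K':K]$. It is also killed by $27$, hence by $3$.
\end{proof}

We turn to the finite subgroup. Write $(g,h)=ghg^{-1}h^{-1}$. Let $X=\operatorname{diag}(1,\omega,\omega^2)$, and let $Z$ be the cyclic permutation matrix with $(X,Z)=\omega$. Both lie in $\mathrm{SL}_3$ and have order $3$. Define the following elements of order $3$ of $\Gt$:
$$g_1=[X,X,X],\qquad g_2=[Z,Z,Z],\qquad g_3=[\omega,1,1],$$
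$$h_1=[1,Z,Z^2],\qquad h_2=[1,X^2,X],\qquad h_3=\sigma .$$
Let $\tilde A=\langle z,g_1,g_2,g_3\rangle$ and $\tilde P=\langle\tilde A,h_1,h_2,h_3\rangle$. Let $A\subset P\subset\G$ be their quotients by $\langle z\rangle$.

\begin{lemma}\label{P}
The following hold.
\begin{enumerate}
\item $\tilde A$ is elementary abelian of order $3^4$.
\item There are characters $\chi_1,\chi_2,\chi_3:P\rightarrow\Z/3\Z$ with $(g_i,h)=z^{\chi_i(h)}$ for all $h\in\tilde P$. They give a central extension
$$1\rightarrow A\rightarrow P\rightarrow(\Z/3\Z)^3\rightarrow1 .$$
\item $P$ is the free group of exponent $3$ and nilpotency class $2$ on $h_1,h_2,h_3$, and $A$ is its commutator subgroup.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $(g_1,g_2)=[\omega,\omega,\omega]=1$. The elements $z$ and $g_3$ generate the group of scalar triples, which has order $9$. The element $g_1^ag_2^b$ is a scalar triple only if $a\equiv b\equiv0 \pmod 3$. This proves the first point.

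A direct computation gives $(g_i,h_j)=1$ for $i\neq j$, and
$$(g_1,h_1)=(g_2,h_2)=[1,\omega,\omega^2]=z,\qquad (g_3,h_3)=[\omega,\omega^2,1]=z,$$
$$(h_1,h_2)=[1,\omega,\omega]=g_3^{-1},\qquad (h_3,h_1)=g_2^{-1},\qquad (h_3,h_2)=g_1 .$$
So $A$ is central in $P$, and $P/A$ is elementary abelian, generated by the $h_j$. The maps $h\mapsto(g_i,h)$ take central values, so they are homomorphisms. They are trivial on $\tilde A$, and $\chi_i(h_j)=\delta_{ij}$. This proves the second point.

The last three commutators show that the $h_j$ generate $P$ and that $A=[P,P]$. A group of class $2$ generated by elements of order $3$ has exponent $3$. So $P$ is a quotient of the free group in the third point, and both have order $3^6$.
\end{proof}

\section{The invariant $f_6$}

We can now prove the two theorems. It is convenient to treat them together. Consider a central extension of linear algebraic groups
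$$1\rightarrow\Z/3\Z\rightarrow\widetilde{\mathrm{M}}\rightarrow\mathrm{M}\rightarrow1$$
with boundary map $t$. We say that it has \emph{square zero} if $t(\xi)^2=0$ for every $\mathrm{M}$-torsor $\xi$ over every extension of $k$. In that case $c\circ t$ is an invariant of $\mathrm{M}$ with coefficients in $\Z/27\Z$, by lemma \ref{cube}. By proposition \ref{square} this applies to $\Gt\rightarrow\G$, and therefore to $\tilde P\rightarrow P$.

The argument goes as follows.
\begin{enumerate}
\item Lemma \ref{abelian} shows that $c\circ t$ vanishes on finite abelian groups.
\item Lemma \ref{twist} and proposition \ref{nonzero} show that it does not vanish on $P$.
\item Lemma \ref{parity} gives a symmetry of $P$ that separates $f_6$ from products of invariants of lower degree.
\end{enumerate}

\begin{lemma}\label{abelian}
If $\mathrm{M}$ is finite abelian and the extension has square zero, then $t(\xi)$ is a symbol for every $\xi$. In particular $c\circ t=0$.
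\end{lemma}
\begin{proof}
Write $\mathrm{M}=\prod_i\Z/n_i\Z$. Factors of order prime to $3$ play no role, so we may assume that each $n_i>1$ is a power of $3$. A torsor $\xi$ over $K$ is given by Kummer classes $(b_i)_{n_i}$.

The group $\HH^2(\mathrm{M},\Z/3\Z)$ is spanned by the products of two characters and by the classes of the extensions $\Z/3n_i\Z\rightarrow\Z/n_i\Z$. The latter pull back to zero, because Kummer classes lift. Hence
$$t(\xi)=\sum_{i<j}m_{ij}\,(b_i)(b_j)$$
with constants $m_{ij}\in\F_3$ that do not depend on $\xi$.

Take the $b_i$ to be independent variables. Then the exterior algebra on the $(b_i)$ injects into the cohomology of $k(b_1,b_2,\ldots)$. Since $t(\xi)^2=0$, the bivector $m=(m_{ij})$ satisfies $m\wedge m=0$. Over $\F_3$ this forces $m$ to be decomposable. So $t(\xi)$ is a symbol for every $\xi$, and lemma \ref{cube} applies.
\end{proof}

A $P$-torsor over $F$ is a conjugacy class of continuous homomorphisms $\rho:\Gal_F\rightarrow P$. Let $\tau_i:\Gal_{F_3}\rightarrow\Z/3\Z$ be the character $(s_i)_3$, and put
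$$\hat g(\gamma)=g_1^{\tau_1(\gamma)}g_2^{\tau_2(\gamma)}g_3^{\tau_3(\gamma)}\in\tilde A .$$
The map $\hat g$ is a homomorphism, because $\tilde A$ is elementary abelian. As $A$ is central in $P$, the product $\rho'=\rho\,\hat g$ is a homomorphism $\Gal_{F_3}\rightarrow P$.

\begin{lemma}\label{twist}
Choose $a_i\in F^*$ with $\chi_i\circ\rho=(a_i)_3$. Then
$$t(\rho')=t(\rho)+\sum_{i=1}^3(s_i)(a_i),$$
and the top coefficient of $c(t(\rho'))$ is $-6\,(a_1)(a_2)(a_3)\in\HH^3(F,27)$.
\end{lemma}
\begin{proof}
Lift $\rho$ to a continuous map $\tilde\rho$ with values in $\tilde P$. Then $\tilde\rho\,\hat g$ lifts $\rho'$, and its coboundary is
$$\tilde\rho(\gamma)\hat g(\gamma)\,\tilde\rho(\delta)\hat g(\delta)\,\big(\tilde\rho(\gamma\delta)\hat g(\gamma\delta)\big)^{-1}=\big(\hat g(\gamma),\tilde\rho(\delta)\big)\cdot\tilde\rho(\gamma)\tilde\rho(\delta)\tilde\rho(\gamma\delta)^{-1}.$$
By lemma \ref{P} the commutator is $z$ raised to the power $\sum_i\tau_i(\gamma)\chi_i(\rho(\delta))$. This gives the first formula.

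Let $\tilde\alpha\in\HH^2(F,27)$ lift $t(\rho)$, and put $b_i=(s_i)_{27}(a_i)_{27}$. Then $c(t(\rho'))=(\tilde\alpha+b_1+b_2+b_3)^3$. The only term that involves all three classes $(s_i)$ is
$$6\,b_1b_2b_3=-6\,(s_1)(s_2)(s_3)(a_1)(a_2)(a_3).\qedhere$$
\end{proof}

\begin{proposition}\label{nonzero}
The invariant $c\circ t$ of $P$ is not zero. More precisely, there is a $P$-torsor $\rho$ for which the top coefficient of $c(t(\rho'))$ is not zero.
\end{proposition}
\begin{proof}
Take $E$ and $a_1,a_2,a_3$ as in proposition \ref{field}. The classes $(a_i)_3$ define a homomorphism $\Gal_E\rightarrow(\Z/3\Z)^3$. The obstruction to lifting it to $P$ lies in $\HH^2(E,A)\simeq\HH^2(E,3)^3$, and each of its components is pulled back from $\HH^2((\Z/3\Z)^3,\Z/3\Z)$.

This last group is spanned by the products $\chi_i\chi_j$ and by the Bocksteins of the $\chi_i$. The products pull back to $(a_i)(a_j)=0$. The Bocksteins pull back to zero because $(a_i)_3$ lifts to $(a_i)_9$. So there is a homomorphism $\rho:\Gal_E\rightarrow P$ with $\chi_i\circ\rho=(a_i)_3$.

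By lemma \ref{twist} the top coefficient of $c(t(\rho'))$ is
$$-6\,(a_1)_{27}(a_2)_{27}(a_3)_{27}=-2\,\iota\big((a_1)_9(a_2)_9(a_3)_9\big).$$
It is not zero, by proposition \ref{field} and lemma \ref{exact}.
\end{proof}

By the third point of lemma \ref{P} there is an automorphism $\theta$ of $P$ with $\theta(h_i)=h_i^{-1}$. It acts as $-1$ on $V=P/A$, and trivially on $A\simeq\Lambda^2V$.

\begin{lemma}\label{parity}
The automorphism $\theta$ acts as $-1$ on $\Inv^1(P)$ and on $\Inv^2(P)$.
\end{lemma}
\begin{proof}
Let $U$ be an open subset of a representation of $P$, with free action and with complement of large codimension. By Totaro's theorem \cite[Part I, Appendix C]{GMS}, the invariants of $P$ are the classes of the function field of $U/P$ that are unramified on $U/P$. In degrees one and two this gives
$$\Inv^1(P)=\operatorname{Hom}(V,\Z/3\Z),\qquad \Inv^2(P)=\operatorname{Br}(U/P)[3]=\HH^2(P,\Q/\Z)[3].$$
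The first claim follows.

For the second we use the Hochschild--Serre spectral sequence of $A\subset P$. The transgression $\operatorname{Hom}(A,\Q/\Z)\rightarrow\HH^2(V,\Q/\Z)$ is dual to the commutator isomorphism $\Lambda^2V\rightarrow A$. So the inflation from $\HH^2(V,\Q/\Z)$ is zero.

The restriction to $\HH^2(A,\Q/\Z)$ is also zero. Indeed, a class on $A$ is determined by its commutator pairing. If the class comes from $P$, then pairing with a fixed element of the central subgroup $A$ is a character of $P$, and so it vanishes on $A=[P,P]$.

Hence $\HH^2(P,\Q/\Z)$ embeds equivariantly in $\operatorname{Hom}(V,\operatorname{Hom}(A,\Q/\Z))$, where $\theta$ acts as $-1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
By proposition \ref{square} the invariant $c\circ t$ of $\G$ is defined, and by proposition \ref{two} it is killed by $3$. By lemma \ref{exact} it equals $\iota\circ f_6$ for a unique $f_6\in\Inv^6(\G)$. This is the first property. Proposition \ref{nonzero} shows that $f_6\neq0$, and lemma \ref{abelian} gives the second property.

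We prove the third. The group $\Inv^1(\G)$ is zero because $\G$ is connected \cite[31.15]{KMRT}. The group $\Inv^2(\G)$ is spanned by $t$ \cite[2.4]{BM}. The group of degree three invariants of $\G$ with coefficients in $\Q/\Z(2)$ has no $3$-torsion \cite{Mer}, so $\Inv^3(\G)=0$ by lemma \ref{exact}. If $f_6$ were in the subring generated in lower degrees, we would therefore have $f_6=t\cdot f$ with $f\in\Inv^4(\G)$.

For a $P$-torsor $\rho$ over $F$, use (\ref{laurent}) to write
$$f(\rho')=\sum_I(s_I)\,f_I(\rho).$$
Each $f_I$ is an invariant of $P$ of degree $4-|I|$. In the same way the top coefficient of $f_6(\rho')$ defines $\nu\in\Inv^3(P)$. By lemma \ref{twist} we have
$$\iota(\nu(\rho))=-6\,(a_1)(a_2)(a_3).$$
So $\nu\neq0$, by proposition \ref{nonzero}. Replacing $\rho$ by $\theta\circ\rho$ inverts each $a_i$, so $\theta$ sends $\nu$ to $-\nu$.

On the other hand, comparing top coefficients in $f_6(\rho')=t(\rho')f(\rho')$ gives
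$$\nu=\pm\, t\cdot f_{\{1,2,3\}}\pm\chi_1\cdot f_{\{2,3\}}\pm\chi_2\cdot f_{\{1,3\}}\pm\chi_3\cdot f_{\{1,2\}} .$$
Each term is the product of an invariant of $P$ of degree one and an invariant of degree two. By lemma \ref{parity} it is fixed by $\theta$. Thus $\nu=-\nu$, which is impossible for a nonzero class modulo $3$.
\end{proof}

\begin{proof}[Proof of theorem \ref{finite}]
Let $\tilde\Gamma=\mathcal{G}(\F_q)$. The field $\F_q$ contains a primitive cube root of unity, so $\tilde\Gamma$ is a central extension of the simple group $\Gamma=E_6(q)$ by $\Z/3\Z$. Let $t_\Gamma$ be the boundary map.

Let $\tilde S$ be a Sylow $3$-subgroup of $\tilde\Gamma$. It contains the center, and its image $S$ is a Sylow subgroup of $\Gamma$. The scheme $\mathcal{G}$ is smooth and the order of $\tilde S$ is prime to $q$. So the obstructions to lifting vanish, and the inclusion of $\tilde S$ lifts to a homomorphism $\tilde S\rightarrow\mathcal{G}(W(\F_q))$ over the Witt vectors. The kernel of reduction has no $3$-torsion, so the center of $\tilde\Gamma$ is mapped isomorphically onto the scalars $\mu_3$. The existence of such a homomorphism is expressed by polynomial equations over $\Q$. By the Nullstellensatz there is also one with values in $\Gt(k)$.

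Consequently, on $S$-torsors $t_\Gamma$ agrees up to sign with the Tits class of an induced $\G$-torsor. Every $\Gamma$-torsor comes from $S$ over an extension of degree prime to $3$, and restriction to such an extension is injective on $3$-primary cohomology. Propositions \ref{square} and \ref{two} now show that $\tilde\Gamma\rightarrow\Gamma$ has square zero and that $c\circ t_\Gamma$ is killed by $3$. By lemma \ref{exact} it comes from an element of $\Inv^6(\Gamma)$. This element vanishes on abelian subgroups by lemma \ref{abelian}.

Finally, the matrices that define $\tilde P$ make sense over $\F_q$, and they generate a subgroup of $\tilde\Gamma$ with the same relations. So the extension $\tilde P\rightarrow P$ is a restriction of $\tilde\Gamma\rightarrow\Gamma$, and the invariant is not zero by proposition \ref{nonzero}.
\end{proof}

\end{document}
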